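\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\qq{\la\bar qq\ra}
\def\Tr{{\rm Tr}}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\cP{{\cal P}}

\title{\Large\bf Magnetic moment of the $\rho$ meson in QCD sum rules at order $\alpha_s^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the Ward identity to isolate the part of the vector current correlator in a constant field that determines $\mu-2$, where $\mu$ is the magnetic moment of the $\rho$ meson. Its perturbative expansion is obtained through order $\alpha_s^2$, and its dimension--six corrections are obtained without an infrared cutoff. The resulting sum rules give $\mu=2.17\pm0.11$ in units of $e/2m_\rho$.
\end{abstract}

~~~PACS numbers: 11.55.Hx, 12.38.Bx, 13.40.Em

\section{Introduction}

The QCD sum rule method \cite{SVZ} relates the properties of a hadron to the short--distance expansion of a current correlator. Magnetic moments become accessible when the correlator is placed in a weak electromagnetic field \cite{IS}. The accuracy is then limited by the radiative corrections, by the condensates that the field induces, and by the separation of the ground state from transitions to excited states.

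The magnetic moment $\mu$ of the $\rho$ meson, in units of $e/2m_\rho$, has been studied in several versions of the method. Light cone sum rules without radiative corrections gave $2.3\pm0.5$ \cite{AKS} and later $2.4\pm0.4$ \cite{AOS}. The most complete calculation in a constant field is that of Samsonov \cite{Sam}, who found $1.8\pm0.3$. It includes the ${\cal O}(\alpha_s)$ term, regulates the gluon condensate term with a cutoff, and neglects several unknown condensates of dimension six. Form factors at nonzero momentum transfer are also known to ${\cal O}(\alpha_s)$ \cite{BO}.

In the present work we construct sum rules for the anomalous part $\mu-2$. Their perturbative side is obtained through ${\cal O}(\alpha_s^2)$, that is, at three loops, which to our knowledge has not been done before. For this purpose we adapt Crewther's conformal argument \cite{Cr} to three vector currents, and supplement it with an explicit calculation of the term that breaks conformal symmetry. We also show that the unknown quark--gluon condensates of \cite{Sam} do not contribute at leading order and that the gluon condensate term is finite. Along the way we correct the pole residue used in \cite{AKS,Sam} and the ${\cal O}(\alpha_s)$ coefficient of \cite{Sam}.

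Section 2 contains the derivation of the sum rules. In section 3 we evaluate them and compare the result with other determinations. Two loop calculations are given in the appendix.

\section{Sum rules for the $\rho$ meson magnetic moment}

We work in Euclidean space with exact isospin symmetry, and study
\begin{equation}
\Pi_{\mu\nu}(p)=\int d^4x\,e^{-ipx}\,
\la\,\bar d\gamma_\mu u(x)\;\bar u\gamma_\nu d(0)\,\ra_F~,\qquad Q^2=p^2~,
\label{corr}
\end{equation}
to first order in a constant field $F_{\mu\nu}$, in the gauge $x\cdot A=0$. The charge $e$ is absorbed in $F$. By $G$ parity the isoscalar part of the photon does not contribute, so we may set $e_u=1$, $e_d=0$. We write $\hat k=k_\mu\gamma_\mu$, $\hat F=F_{\mu\nu}\gamma_\mu\gamma_\nu$ and $(Fp)_\mu=F_{\mu\nu}p_\nu$.

The correlator is a function of the covariant momenta $P_\mu=-i\partial_\mu-A_\mu$, which obey $[P_\mu,P_\nu]=iF_{\mu\nu}$. In the representation (\ref{corr}), the product of two such functions is
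\begin{equation}
f\star g=fg+\frac i2F_{\alpha\beta}\,
\frac{\partial f}{\partial p_\alpha}\frac{\partial g}{\partial p_\beta}+{\cal O}(F^2)~.
\label{star}
\end{equation}
A constant field induces no vacuum current, so the Ward identity reads $\Pi_{\mu\nu}P_\nu=P_\mu\Pi_{\mu\nu}=0$. The operator
\[
K_{\mu\nu}=\Delta_{\mu\nu}-P_\mu P_\nu~,\qquad
\Delta_{\mu\nu}=P^2\delta_{\mu\nu}+2iF_{\mu\nu}~,
\]
has the same property, because $\Delta_{\mu\nu}P_\nu=P_\mu P^2$. If $\Pi(Q^2)$ is the polarization function at $F=0$, one solution of the Ward identity is therefore $K\Pi(K)=\Delta\Pi(\Delta)-P_\mu\Pi(P^2)P_\nu$. The correlator differs from it by a term linear in $F$ and transverse to $p$, and parity allows only one such tensor. Using Eq.~(\ref{star}) we find
\begin{align}
\Pi_{\mu\nu}={}&(Q^2\delta_{\mu\nu}-p_\mu p_\nu)\Pi
+iF_{\mu\nu}\Big(\frac32\Pi+2Q^2\Pi'\Big)-iR_{\mu\nu}\Pi'\nonumber\\
&+i\,(R_{\mu\nu}-Q^2F_{\mu\nu})\,H(Q^2)~,
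\label{dec}
\end{align}
where $R_{\mu\nu}=(Fp)_\mu p_\nu-p_\mu(Fp)_\nu$ and $\Pi'=d\Pi/dQ^2$. Thus $H$ is the only new function. It can be read off either from the coefficient $B$ of $iR_{\mu\nu}$, or from the coefficient $X$ of $iF_{\mu\nu}$ after averaging over the directions of $p$:
\begin{equation}
H=B+\Pi'~,\qquad Q^2H=3\,(Q^2\Pi)'-2X~.
\label{BX}
\end{equation}

We begin with the phenomenological part. A narrow $\rho$ meson of mass $m$ and decay constant $f=m/g_\rho$ has the kinetic operator $K+m^2+i(\mu-2)F$, and its gauge invariant coupling to the source of the current is $(f/m)K$. Its contribution to the correlator is
\[
-\frac{f^2}{m^2}\,K\,\big[K+m^2+i(\mu-2)F\big]^{-1}K~.
\]
Field dependence of the coupling and transitions to other states add only a simple pole. Comparison with Eq.~(\ref{dec}) gives $\Pi=f^2/(m^2+Q^2)+\cdots$ and
\begin{equation}
H=\frac{(\mu-2)f^2}{(m^2+Q^2)^2}+\frac{c}{m^2+Q^2}+\cdots~,
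\label{pole}
\end{equation}
with an unknown constant $c$.

It follows that the double pole of $B$ measures $\mu-1$. This is the structure used in \cite{AKS} and \cite{Sam}, where its residue is taken to be $\mu$ and $\mu-1/2$, respectively. Our value can be checked against Eq.~(8) of \cite{AKS}. There the coefficients of $(p\varepsilon)p_\mu q_\nu$ and $(p\varepsilon)p_\nu q_\mu$ are proportional to $F_M-2F_C$ and $-F_M$, so the antisymmetric combination carries $F_M(0)-F_C(0)=\mu-1$.

We also need the two--pion continuum. To first order in $F$, the propagator of a free scalar of any mass is its free propagator $g(x-y)$ times a phase. A covariant derivative acting on the phase produces a vector $b_\mu\propto F_{\mu\nu}(x-y)_\nu$. In the correlator of two currents, the terms with an undifferentiated $b$ multiply $g\,\partial g-(\partial g)\,g=0$. What remains is $g^2\partial_\mu b_\nu\propto g^2F_{\mu\nu}$. Hence
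\begin{equation}
B=0\qquad\mbox{for a free scalar loop.}
\label{scalar}
\end{equation}
At leading chiral order the pions therefore contribute $H=\Pi'_{\pi\pi}$. Writing $H=\int ds\,\sigma(s)/(s+Q^2)$, we take below the continuum threshold $s_0$
\begin{gather}
\sigma(s)=(\mu-2)f^2\,\delta'(s-m^2)+c\,\delta(s-m^2)-\rho_\pi'(s)~,\label{model}\\
\rho_\pi(s)=\frac1{24\pi^2}\Big(1-\frac{4m_\pi^2}{s}\Big)^{3/2}\theta(s-4m_\pi^2)~.\nonumber
\end{gather}

We now turn to the QCD side, starting with the bare loop. By Eq.~(\ref{star}), the operator $\hat P\,\phi(\hat P^2)$ is represented by $\hat k\phi(k^2)+\frac i4\{\hat k,\hat F\}\phi'(k^2)$. Apart from a factor $-i$, the massless quark propagator is then $S_0+S_1$, with $S_0=\hat k/k^2$ and $S_1=-\frac i4\{\hat k,\hat F\}/k^4$. For any vector $v$,
\begin{equation}
\Tr[\gamma_\mu S_1(k)\gamma_\nu\hat v]=\frac{4i}{k^4}
\big[(kv)F_{\mu\nu}+k_\mu(Fv)_\nu-k_\nu(Fv)_\mu\big]~.
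\label{trace}
\end{equation}
For $v=(k-p)/(k-p)^2$, the integral $\int(d^4k/\pi^2)\,k_\alpha v_\beta/k^4$ equals $-p_\alpha p_\beta/2Q^2$ plus a multiple of $\delta_{\alpha\beta}$. Including the factor $N_c/16\pi^2$, we get
\begin{equation}
B=\frac{3}{8\pi^2Q^2}\qquad\mbox{for the free quark loop,}
\label{quark}
\end{equation}
which is also the bare loop found in \cite{AKS,Sam}.

Equations (\ref{scalar}) and (\ref{quark}) determine the radiative corrections in the conformal limit. Conformal symmetry allows two structures proportional to $\epsilon^{abc}$ in the correlator $\la J^a(x)J^b(0)J^c(z)\ra$ of three conserved vector currents \cite{OP}. The free quark and free scalar correlators are independent, so that
\begin{equation}
\la JJJ\ra=c_q\,\la JJJ\ra_{\rm quark}+c_s\,\la JJJ\ra_{\rm scalar}~.
\label{two}
\end{equation}
The term linear in $F$ in Eq.~(\ref{corr}) is the integral of (\ref{two}) with $A(z)$. For $x\ne0$ this integral converges absolutely, since the integrand behaves as $|z|^{-5}$ at infinity and at worst as an inverse cube near $0$ and $x$. A contact term $F_{\mu\nu}\delta(x)$ does not affect $B$. Consequently $B=3c_q/8\pi^2Q^2$.

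To find $c_q$ we let $z\to\infty$, as Crewther did for the anomalous triangle \cite{Cr}. The correlator factorizes into $\la J^cJ^c\ra$ and the coefficient of $J^c$ in the product $J^a_\mu J^b_\nu$. Relative to free quarks, the first factor is the Adler function $D$. In the second factor we select the term $\delta_{\mu\nu}\,(pJ^c)/Q^2$, whose coefficient relative to free quarks is the coefficient function $C$ of the unpolarized Bjorken sum rule for $F_1^{\bar\nu p}-F_1^{\nu p}$. Free scalars have no such term, because the isospin--odd part of their Compton amplitude is built from $(2k\pm p)_\mu(2k\pm p)_\nu$. Thus $c_q=DC$. Defining $h$ by $H=h/8\pi^2Q^2$ and using $\Pi'=-D/4\pi^2Q^2$, we obtain
\begin{equation}
h=D\,(3C-2)\qquad\mbox{in the conformal limit.}
\label{crew}
\end{equation}

With $a_s=\alpha_s(Q^2)/\pi$ in the $\overline{\rm MS}$ scheme and $\beta_0=(33-2n_f)/12$, the two functions are \cite{CKT,CGLT}
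\begin{align*}
D&=1+a_s+\Big[\frac1{12}+\beta_0\Big(\frac{11}2-4\zeta_3\Big)\Big]a_s^2+\cdots~,\\
C&=1-\frac23a_s+\Big[\frac{19}{18}-\frac{16}9\beta_0\Big]a_s^2+\cdots~.
\end{align*}
In massless perturbation theory, conformal symmetry of correlators of conserved currents is broken only by terms proportional to the $\beta$ function \cite{BKM}; for the axial triangle this was verified at three loops in \cite{MM}. The corrections to Eq.~(\ref{crew}) therefore begin with $\beta_0a_s^2$, and
\[
h=1-a_s+\Big(\frac54+\beta_0\,h_\beta\Big)a_s^2+{\cal O}(a_s^3)~,
\]
where $h_\beta$ is a pure number.

This number is fixed by the $n_f$ dependence, which at this order comes only from a quark loop in the gluon line. The insertion multiplies the propagator of a gluon with momentum $r$ by the $n_f$ part of $\beta_0a_s[\frac53-\ln(r^2/Q^2)]$. It is therefore enough to know the two--loop diagrams with an extra factor $(Q^2/r^2)^\lambda$. They are calculated in the appendix for arbitrary $\lambda$, and contribute
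\begin{equation}
\delta h=-a_s\Big[1+\Big(\frac{29}6-4\zeta_3\Big)\lambda+{\cal O}(\lambda^2)\Big]~.
\label{dh}
\end{equation}
Applying $\frac53+\partial/\partial\lambda$ at $\lambda=0$ gives $h_\beta=4\zeta_3-\frac{13}2$. Our result for the perturbative part is
\begin{equation}
h(Q^2)=1-a_s+\Big[\frac54-\beta_0\Big(\frac{13}2-4\zeta_3\Big)\Big]a_s^2+{\cal O}(a_s^3)~.
\label{h}
\end{equation}
For $n_f=3$ the last coefficient is $9\zeta_3-107/8=-2.556$, and Eq.~(\ref{quark}) is multiplied by $1+a_s/3+0.241\,a_s^2$. The coefficient $1/3$ differs from the value $10/9$ of \cite{Sam}. We have obtained it in two independent ways, from Eq.~(\ref{crew}) and from Eq.~(\ref{dh}) at $\lambda=0$.

Next we calculate the power corrections, for which $X$ is the convenient quantity. The quark mass $m_q$ is kept only at dimension four. When one quark line is soft, the correlator is $\bar d\gamma_\mu S\gamma_\nu d+\bar u\gamma_\nu S\gamma_\mu u$. Here $S=[i(\pm\hat p+\hat\cP)+m_q]^{-1}$, and $\cP$ is the covariant momentum in the gluon field. Terms with an explicit $F$ multiply $\bar q\gamma_\alpha q$ or $\bar q\gamma_\alpha\cP_\beta q$, whose vacuum averages vanish at $m_q=0$. Expanding to third order in $\cP$ and averaging over the directions of $p$, we get
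\begin{equation}
S\to\frac{m_q-i\hat\cP/2}{Q^2}+\frac{i}{3Q^4}\,[\cP_\alpha,[\cP_\alpha,\hat\cP]]~.
\label{tree}
\end{equation}
By the gluon equation of motion, the last term equals $g_s^2\,t^a\hat j^a/3Q^4$, where $j^a_\beta=\sum_q\bar q\gamma_\beta t^aq$. The operators of the type $\bar q\gamma GDq$, whose unknown averages were neglected in \cite{Sam}, thus have zero coefficient at this order. The three--gluon operator listed there is an isoscalar and cannot contribute either.

The exchange of a hard gluon between two soft quark lines adds
\[
\frac{4g_s^2\,p_\rho p_\sigma}{Q^6}\,(\bar d\gamma_{\mu\rho\alpha}t^au)(\bar u\gamma_{\alpha\sigma\nu}t^ad)~,
\]
where $\gamma_{\mu\nu\cdots}$ denotes an antisymmetrized product. After angular averaging and use of the Dirac equation, the quark operators contribute to $iF_{\mu\nu}X$ the antisymmetric part of
\begin{align}
&\frac{m_q}{2Q^2}\,(\bar d\gamma_{\mu\nu}d-\bar u\gamma_{\mu\nu}u)
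+\frac{2g_s^2}{Q^4}\,(\bar d\gamma_\nu\gamma_5t^au)(\bar u\gamma_\mu\gamma_5t^ad)\nonumber\\
&\qquad+\frac{g_s^2}{3Q^4}\,(\bar u\gamma_{\mu\nu\beta}t^au-\bar d\gamma_{\mu\nu\beta}t^ad)\,j^a_\beta~.
\label{ops}
\end{align}
We evaluate the four--quark averages by factorization, with
$\la q\bar q\ra_F=-\frac1{12}\qq(1-\frac i2e_q\chi\hat F)$, where $\chi>0$ is the magnetic susceptibility of the condensate. The contribution of the gluon condensate $\G=\la(\alpha_s/\pi)G^2\ra$ is calculated in the appendix. Altogether,
\begin{equation}
X_{\rm cond}=-\frac{\chi m_q\qq}{2Q^2}
+\Big(\frac29-\frac4{27}\Big)\frac{g_s^2\chi\qq^2}{Q^4}-\frac{\G}{18Q^4}~.
\label{Xc}
\end{equation}
The term $2/9$ agrees with \cite{Sam}. The term $-4/27$ comes from the last operator in Eq.~(\ref{ops}) and is absent there. Since $\Pi$ contains $\G/12Q^4$ \cite{SVZ}, Eq.~(\ref{BX}) gives
\begin{gather}
H(Q^2)=\frac{h(Q^2)}{8\pi^2Q^2}-\frac{\tau_4}{Q^4}-\frac{\tau_6}{Q^6}+\cdots~,\label{ope}\\
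\tau_4=-\chi m_q\qq~,\qquad \tau_6=\frac5{36}\,\G+\frac4{27}\,g_s^2\chi\qq^2~.\nonumber
\end{gather}

It remains to match the two representations. Asymptotic freedom and Eq.~(\ref{ope}) imply the exact sum rule $\int_0^\infty ds\,\sigma(s)=1/8\pi^2$. The perturbative density at $s>0$ arises only from the running of the coupling and equals $\beta_0a_s^2/8\pi^2s$. The continuum in $H$ is therefore of order $\alpha_s^2$.

We integrate $\sigma$ up to $s_0$ with a polynomial $w(s)$ of at most second degree, such that $w(m^2)=0$ and $w'(m^2)=-1$. The first condition removes the constant $c$. Assuming quark--hadron duality above $s_0$, we arrive at the sum rule
\begin{align}
(\mu-2)f^2={}&\frac1{8\pi^2}\Big[w(0)\,h(s_0)
+\beta_0a_s^2(s_0)\int_0^{s_0}\frac{ds}s\,\big(w(s)-w(0)\big)\Big]\nonumber\\
&+\tau_4\,w'(0)-\frac12\tau_6\,w''(0)+\int_{4m_\pi^2}^{s_0}ds\,w(s)\,\rho_\pi'(s)~.
\label{sr}
\end{align}
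For $w=m^2-s$, the bare loop alone gives the simple relation
\begin{equation}
\mu\simeq2+\frac{g_\rho^2}{8\pi^2}~.
\label{simple}
\end{equation}
Saturating a $1/Q^2$ term by the lowest poles in this way resembles Vainshtein's estimate of $\chi$ from the axial triangle \cite{V}.

\section{Numerical analysis}

We use $m^2=0.60$~GeV$^2$, $f=0.210(4)$~GeV, $m_\pi=0.138$~GeV and $n_f=3$. The coupling is $a_s(1.5~{\rm GeV}^2)=0.130(10)$, corresponding to $\alpha_s(m_\tau^2)\simeq0.32$; it runs to $0.143$ at $1.2$~GeV$^2$ and to $0.117$ at $2.0$~GeV$^2$. For the condensates we take $\G=0.012(6)$~GeV$^4$, $m_q\qq=-8.1\times10^{-5}$~GeV$^4$, $g_s^2\qq^2=2.8\times10^{-3}$~GeV$^6$ as in \cite{Sam}, and $\chi=3.15$~GeV$^{-2}$ \cite{BBK}. Then $\tau_4=2.55\times10^{-4}$~GeV$^2$ and $\tau_6=2.97\times10^{-3}$~GeV$^4$.

The pion term is elementary after an integration by parts. With $s_\pi=4m_\pi^2$, $v=\sqrt{1-s_\pi/s_0}$ and $L=\ln[(1+v)/(1-v)]$, the integrals of $24\pi^2\rho_\pi$ and $24\pi^2s\rho_\pi$ up to $s_0$ are $v(s_0+2s_\pi)-\frac32s_\pi L$ and $\frac14vs_0(2s_0-5s_\pi)+\frac38s_\pi^2L$.

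We consider the weights
\[
w_1=m^2-s~,\qquad w_2=\frac{s(m^2-s)}{m^2}~,\qquad
w_3=\frac{(m^2-s)(s_0-s)}{s_0-m^2}~.
\]
Their contributions to $\mu-2$ are listed in Table~1.

\begin{table}[h]
\centering
\begin{tabular}{cc|rrrr|c}
weight&$s_0$ (GeV$^2$)&perturbative&$\tau_4$&$\tau_6$&$\pi\pi$&$\mu$\\ \hline
$w_1$&1.5&$0.126$&$-0.006$&$0$&$0.027$&2.15\\
$w_2$&1.5&$-0.004$&$0.006$&$0.112$&$0.003$&2.12\\ \hline
$w_3$&1.2&$0.246$&$-0.017$&$-0.112$&$0.051$&2.17\\
$w_3$&1.5&$0.213$&$-0.013$&$-0.075$&$0.043$&2.17\\
$w_3$&2.0&$0.189$&$-0.011$&$-0.048$&$0.037$&2.17
\end{tabular}
\caption{The terms of Eq.~(\ref{sr}) divided by $f^2$, and the resulting magnetic moment.}
\end{table}

The first sum rule is dominated by perturbation theory and the second by the condensates, so their agreement is a test of the model (\ref{model}). The third is the linear combination whose weight vanishes at $s_0$, where duality is least reliable, and we take our central value from it. It changes by less than $0.01$ between $s_0=1.2$ and $2.0$~GeV$^2$. Equation (\ref{simple}) also gives $2.17$.

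The uncertainties at $s_0=1.5$~GeV$^2$ are estimated as follows. An independent $50\%$ variation of each four--quark term in Eq.~(\ref{Xc}) gives $0.06$. For the higher orders we take the full size of the $a_s^2$ terms, $0.04$. The gluon condensate gives $0.02$, a $50\%$ variation of the pion term gives $0.02$, and $a_s$ and $f$ together give $0.01$.

To estimate the error of the spectral model, we apply the same procedure with the weight $w_3$ to $-\Pi'=D/4\pi^2Q^2+\G/6Q^6$, whose double pole measures the charge. The perturbative, gluon and pion terms give $0.71+0.05-0.04=0.72$ instead of $1$. The perturbative term in our sum rule is $0.30$ times as large, and we scale the deficit $0.28$ by this factor, which gives $0.08$. Adding all errors in quadrature, we obtain
\begin{equation}
\mu=2.17\pm0.11~.
\label{res}
\end{equation}
Unlike Eqs.~(\ref{dec}), (\ref{h}) and (\ref{ops}), this number relies on duality, on the narrow width approximation and on factorization. Its error, in particular the scaled model error, is an estimate and not a bound.

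Let us compare Eq.~(\ref{res}) with earlier determinations. The sum rule values $2.3\pm0.5$ \cite{AKS}, $2.4\pm0.4$ \cite{AOS} and $1.8\pm0.3$ \cite{Sam} have errors larger by factors of about $4.5$, $3.6$ and $2.7$. The first and third of these would also shift upward, by $1$ and $1/2$, if only their pole residues were corrected. A Dyson--Schwinger calculation gives $2.01$ \cite{BM}, a relativistic quark model gives $2.16\pm0.03$ \cite{KPT}, and chiral effective theory gives a value close to $2$ \cite{DEGM}. The lattice results are $2.21(8)$ \cite{Owen} and $2.11(10)$ \cite{LST}. Our value agrees with both, and its error is comparable to theirs but not smaller. Like ours, these lattice calculations treat the $\rho$ meson as stable. The complex form factors at the resonance pole have recently been studied in effective field theory \cite{MR}, and are outside the scope of Eq.~(\ref{model}).

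We close with a remark on possible tests. An analysis of $e^+e^-\to\pi^+\pi^-2\pi^0$ data in a vector dominance model gives $2.1\pm0.5$ \cite{GT}, which does not yet resolve $\mu-2$. The function $H(Q^2)$, however, is a Euclidean quantity and can be measured on the lattice at the physical pion mass without isolating a resonance. Such a measurement would test Eqs.~(\ref{h}) and (\ref{ope}) at large $Q^2$, and at small $Q^2$ it would test the model (\ref{model}), which is our main source of error.

\section*{Appendix}

In this appendix we derive Eq.~(\ref{dh}) and the last term of Eq.~(\ref{Xc}). Each loop is integrated with $d^4k/\pi^2$, and the overall factor $N_c/16\pi^2$ is omitted. In these units the bare loop has $\Pi=-\frac43\ln Q^2$ and $Q^2H=\frac23$.

Consider the two--loop diagrams with the gluon propagator $\delta_{\alpha\beta}/(r^2)^{1+\lambda}$. They carry a further factor $C_Fa_s/4=a_s/3$. We stay in four dimensions. The diagrams linear in $F$ converge for $0<\lambda<1$, and other integrals are defined by analytic continuation. We obtain $X$ from $F_{\mu\nu}\Pi_{\mu\nu}\to iF^2X$, where $F^2=F_{\mu\nu}F_{\mu\nu}$, by the replacement
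$F_{\mu\nu}F_{\alpha\beta}\to F^2(\delta_{\mu\alpha}\delta_{\nu\beta}-\delta_{\mu\beta}\delta_{\nu\alpha})/12$.

Let $k_1,k_2$ be the momenta on the charged line, and $k_3=k_2-p$, $k_4=k_1-p$ those on the neutral line. We set $Q^2=1$ and define
\begin{gather*}
x_i=k_i^2~,\quad x_5=(k_1-k_2)^2~,\quad (ij)=k_i\cdot k_j~,\quad
J[n]=\int\!\!\int\frac{n}{x_1x_2x_3x_4x_5^{1+\lambda}}~,\\
Z=(13)(24)~,\quad W=(12)(34)-(14)(23)~,\quad
(I_i)_{\mu\nu}=\delta_{\mu\nu}-2k_{i\mu}k_{i\nu}/x_i~.
\end{gather*}

After contraction of the gluon indices, the trace in the exchange diagram is
$-2\,\Tr[\gamma_\mu S(k_1)S_0(k_3)\gamma_\nu\tilde S(k_2)S_0(k_4)]$, with $S=S_0+S_1$ and $\tilde S=S_0-S_1$. At $F=0$ it contributes $-32J[Z]$ to $\Pi_{\mu\mu}=3\Pi$. The field enters through $S_1$, and through the product (\ref{star}) of the two charged propagators. These give, respectively,
\[
X_{\rm ex}=4J\Big[\Big(\frac1{x_1}+\frac1{x_2}\Big)\Big(Z-\frac W3\Big)\Big]
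-\frac43J\big[k_3(I_1+I_2-I_1I_2)k_4\big]~.
\]
We route $p$ through the charged line and apply $\partial^2/\partial p_\mu\partial p_\mu$ to $J[Z]\propto(Q^2)^{1-\lambda}$. This gives
$J[k_3I_1I_2k_4]=2(1-\lambda)(2-\lambda)J[Z]+4J[Z/x_1]$. Using the symmetry $1\leftrightarrow2$, $3\leftrightarrow4$, we then have
\begin{equation}
X_{\rm ex}=\frac83\Big\{(1-\lambda)(2-\lambda)J[Z]-J[n]\Big\}~,
\label{Xex}
\end{equation}
where $n=(34)+[W-5Z-2(13)(14)]/x_1$. The numerators can be written as
\begin{align*}
4Z={}&(x_2+x_4-x_5-1)(x_1+x_3-x_5-1)~,\\
2n={}&\frac{(12)}{x_1}(x_4-4x_3+4x_5+5)+\frac{(14)}{x_1}(7x_5+8-3x_2-6x_3-2x_4)\\
&+10(24)+2(34)-5(12)-5(14)~.
\end{align*}

Whenever a quark denominator cancels, both integrations follow from
\begin{equation}
\int\frac{d^4l}{\pi^2}\,\frac{Y_j(l)}{(l^2)^\alpha(l-k)^2}
=\frac{Y_j(k)\,(k^2)^{1-\alpha}}{(\alpha-1)(j+2-\alpha)}
\label{one}
\end{equation}
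and its gradient in $k$, where $Y_j$ is a harmonic polynomial of degree $j$. With $t=[\lambda(1-\lambda)]^{-2}$ we get $J[x_i]=t$ for $i\le4$, and
\begin{gather*}
J\Big[\frac{(12)x_3}{x_1}\Big]=\frac t{2-\lambda}~,\qquad
J\Big[\frac{(12)x_4}{x_1}\Big]=\lambda t~,\qquad
J\Big[\frac{(14)x_2}{x_1}\Big]=(1-\lambda)t~,\\
J\Big[\frac{(14)x_3}{x_1}\Big]=\frac t{1+\lambda}~,\qquad
J\Big[\frac{(14)x_4}{x_1}\Big]=\Big(1-\frac{\lambda^2}{1+\lambda}\Big)t~.
\end{gather*}
The terms of $Z$ in which two quark denominators cancel are scaleless, and a factor $x_5$ shifts $\lambda$ to $\lambda-1$.

The remaining integrals reduce to $\K(\lambda)=J[1]$, for which $\K(0)=6\zeta_3$ \cite{Kaz}. Integration by parts with $\partial/\partial k_1\cdot(k_1-k_2)$, and homogeneity in $p$, give
\[
J[(12)/x_1]=\tfrac12(1+\lambda)\K~,\qquad J[(14)/x_1]=\tfrac12(1-\lambda)\K~.
\]
Evaluating $J[(12)(14)/x_1]$ by expanding either scalar product, we recover Kazakov's relation \cite{Kaz},
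$\lambda\K(\lambda)-(1-\lambda)\K(\lambda-1)=2(2\lambda-1)t$. With its help we find
\begin{gather*}
4J[Z]=\Omega-\frac{4t}{(2-\lambda)^2}~,\qquad
2J[n]=(2-\lambda)^2\,\Omega-t\Big(2-\frac4{2-\lambda}+\frac4{1+\lambda}\Big)~,\\
\Omega=\frac2{(1-\lambda)(2-\lambda)}
\Big[\K(\lambda)-\frac{2(3-2\lambda)}{\lambda(1-\lambda)^2(2-\lambda)^2}\Big]~.
\end{gather*}

For the quark self--energy, Eq.~(\ref{one}) gives
\[
\Sigma=\frac{\eta\,\hat k}{(k^2)^\lambda}+\frac{2(k^2)^{1-\lambda}}{1-\lambda}\,S_1~,\qquad
\eta=-\frac2{\lambda(1-\lambda)(2-\lambda)}~,
\]
so that $S\star\Sigma\star S=(k^2)^{-\lambda}\{\eta S_0+[\eta+2/(1-\lambda)]S_1\}$. The $S_1$ terms are absent on the neutral line. By Eqs.~(\ref{trace}) and (\ref{one}), the two self--energy diagrams contribute $-32t/(2-\lambda)^2$ to $\Pi_{\mu\mu}$, and $-8t(1-\lambda)/[(2-\lambda)(1+\lambda)]$ to $X$.

In the sum with Eq.~(\ref{Xex}) only $\Omega$ survives:
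\begin{equation}
\delta\Pi=-\frac83\Omega~,\qquad
\delta X=\frac{(2-\lambda)(3-\lambda)}4\,\delta\Pi~,\qquad
Q^2\delta H=-\frac{\lambda(1+\lambda)}2\,\delta\Pi~.
\label{chain}
\end{equation}
The last equality follows from Eq.~(\ref{BX}) and $\delta\Pi\propto(Q^2)^{-\lambda}$. At small $\lambda$ we have $\lambda\,\delta\Pi=4[1+(\frac{23}6-4\zeta_3)\lambda+\cdots]$, and Eq.~(\ref{dh}) follows. The function $\delta\Pi$ itself is known \cite{Br}. As a check, its expansion reproduces both the $a_s$ and the $\beta_0a_s^2$ terms of $D$.

For the gluon condensate we need only the terms quadratic in the gluon field, so we may treat it as a constant abelian field $G$ and restore color at the end. The two quarks see the fields $F_u=G+F$ and $F_d=G$. For a field with $F_{12}=b_1$ and $F_{34}=b_2$, let $k_\perp$ and $k_\parallel$ be the parts of $k$ in these two planes, and let $T_i=\tanh(sb_i)$. Schwinger's propagator \cite{Sch} is
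\[
S=\int_0^\infty\!ds\,e^{-k_\perp^2T_1/b_1-k_\parallel^2T_2/b_2}
\Big[\hat k_\parallel(1-T_2^2)(1-i\gamma_1\gamma_2T_1)+(12\leftrightarrow34)\Big]~.
\]
If $M$ is the traceless part of the matrix $-F_{\mu\alpha}F_{\alpha\nu}$, its terms of second and third order are
\begin{align*}
S_2&=2\big[(kMk)\,\hat k-k^2\gamma_\mu(Mk)_\mu\big]/k^8~,\\
S_3&=-ib_1\gamma_1\gamma_2\hat k_\parallel
\Big[\frac{8(b_1^2k_\perp^2+b_2^2k_\parallel^2)}{k^{10}}-\frac{2b_1^2+6b_2^2}{k^8}\Big]+(12\leftrightarrow34)~.
\end{align*}

The vacuum average of $S_2(G)$ vanishes. The terms of order $FG^2$ therefore come only from $S_2(F_u)S_1(F_d)$ and $S_3(F_u)S_0$. Averaging the neutral line over the directions of $p$ gives
\[
S_1(k-p)\to\theta(k^2-Q^2)S_1(k)~,\qquad S_0(k-p)\to\varphi\,\hat k~,
\]
where $\varphi=1/2Q^2$ for $k^2<Q^2$ and $\varphi=1/k^2-Q^2/2k^4$ otherwise. With $M_u=M(F_u)$, the two traces then yield
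\[
\frac{4i}3\int dk^2\Big[\frac{\theta(k^2-Q^2)}{k^6}\{M_u,F_d\}+\frac{\varphi}{k^4}\{M_u,F_u\}\Big]
=-\frac{i}{Q^4}\Big[\frac23\{M_u,F_d\}+\frac29\{M_u,F_u\}\Big]~.
\]
There is no logarithmic divergence, in agreement with Eq.~(\ref{tree}). The pure power divergence at $k\to0$ multiplies $1/Q^2$. It belongs to the matrix element of the dimension--four operator in Eq.~(\ref{tree}), and has been subtracted.

To first order in $F$, each anticommutator averages to $\frac12G^2F_{\mu\nu}$, as one sees by writing $M=-2F^+F^-$ in terms of the self--dual and anti--self--dual parts of the field. Hence $X=-4G^2/9Q^4$. Restoring color by $N_cG^2/16\pi^2\to\G/8$, we obtain $X=-\G/18Q^4$.

\end{document}
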